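# Stable $(N+1)$-body fermion clusters of every size in flat-band Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spin-$\uparrow$ fermions and one spin-$\downarrow$ fermion in an attractive Hubbard model whose lowest band is flat and isolated. For the sawtooth lattice we prove that there is a $U_0>0$, independent of $N$, such that the $(N+1)$-body cluster is energetically stable for every $N$ when $0<U\le U_0$. Its binding energy is $2\pi^2JN^{-3}[1+O(N^{-1/2})]$ with $J=(1/\sqrt3-1/2)U+O(U^2)$, and its bandwidth is $O(UN^{-4})$. Interband processes are included to all orders. This establishes at weak coupling two conjectures that Iskin and Keleş drew from numerics with $N\le10$. For a general lattice in one or two dimensions, we show that multimers of every size bind at first order in $U$ if the Hartree dispersion is not constant, and that none does if it is constant. Under a nondegeneracy condition we also obtain infinitely many stable clusters at fixed $U$ in any dimension.

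## I. Introduction

Whether one particle can hold several identical fermions together depends on a competition between the attraction it mediates and the kinetic energy demanded by the Pauli principle. In a dispersive band the kinetic energy soon wins. The single-band Hubbard chain binds only dimers [1]. In the continuum, a light atom binds $N$ heavy fermions only above a mass ratio that grows as $N^3$ in one dimension and as $N^2$ in two [2,3].

A flat band removes this kinetic cost. Trimers were found in the sawtooth lattice by Orso and Singh [4] and by Iskin [5]. Iskin and Keleş [6] then solved the tetramer problem numerically, and reached $N=10$ with DMRG and exact diagonalization. They conjectured that the sequence of stable clusters never ends and that its members have quasi-flat dispersions. To our knowledge these remain the strongest results on the question.

Flatness alone does not settle it. Under the uniform-pairing condition the band-projected model has exactly known ground states [7,8], and a dimer gains nothing from extra fermions at first order in $U$. Moreover the binding energies must vanish as $N\to\infty$. At any fixed $U$ they eventually fall below the $O(U^2)$ interband corrections to the energy, so projecting onto the flat band is not enough either.

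In this paper we prove both conjectures for the full Hubbard model, in a window of weak couplings that does not shrink with $N$, and we determine the asymptotic binding energy. A large cluster turns out to be a droplet of completely filled spin-$\uparrow$ flat band. Inside it the spin-$\downarrow$ fermion acquires the Hartree dispersion known from flat-band ferromagnets [9]. Each added fermion enlarges the droplet and lowers the energy of confinement. Our proof does not cover the intermediate and strong couplings that were also explored in Ref. [6].

Section II introduces the model and derives three general results. Section III applies them to the sawtooth lattice, and Sec. IV gives a summary and outlook. The Appendices establish the locality of the effective interaction (App. A), a bound on hole correlations (App. B), and the comparison of clusters of consecutive sizes (App. C).

## II. $(N+1)$-Body Problem

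### A. Multiband Hubbard model

We label the sites of an infinite lattice by $x=(j,S)$, where $j\in\mathbb Z^d$ is the unit cell and $S$ the sublattice. The Hamiltonian is $\mathcal H=\mathcal H_0-UV$ with $U>0$ and
$$
\mathcal H_0=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma},\qquad V=\sum_x n_{x\uparrow}n_{x\downarrow}. \tag{1}
$$
The hopping matrix $h$ is real, symmetric, periodic and of finite range. Its lowest band is flat and nondegenerate, and a gap separates it from the other bands. We put the flat band at zero energy and use the gap as the unit of energy.

For an isolated nondegenerate band of a real $h$, the normalized Bloch vector $u_S(k)$ can be chosen analytic and periodic, with $u_S(-k)=u_S(k)^*$ [10]. The Wannier functions $w_l(j,S)=\int u_S(k)e^{ik\cdot(j-l)}$ are then real and decay exponentially. Here $\int$ denotes the average over the Brillouin zone.

Let $E(N)$ be the bottom of the spectrum for $N$ spin-$\uparrow$ fermions and one spin-$\downarrow$ fermion. In these sectors $0\le V\le1$, so $E(N)\ge-U$. A flat-band fermion can be added far away at no cost, so $E(N)$ is nonincreasing and has a limit $E_\infty$. The lowest dissociation threshold is therefore $E(N-1)$. As in Ref. [6], we call the cluster energetically stable when
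$$
E^{\rm be}(N)=E(N-1)-E(N)>0. \tag{2}
$$

Throughout, $C$, $c$ and $\mu$ are positive constants that may change from line to line. They, and the constants implied by $O(\cdot)$, depend only on $h$ and **never on $N$ or $U$**. Distances are measured in the maximum norm.

### B. Reduction to the flat band

Let $\Pi$ project all particles onto the flat band, and let $d_l^\dagger$ create a spin-$\uparrow$ fermion in $w_l$. A state in the range of $\Pi$ is a sequence $\phi=(\phi_j)$, where $j$ is the Wannier orbital of the spin-$\downarrow$ fermion and $\phi_j$ is a vector in the spin-$\uparrow$ Fock space. We write $\langle X\rangle=\langle\phi,X\phi\rangle$ and define
$$
\phi(x)=\sum_jw_j(x)\phi_j,\qquad \bar c_x=\sum_lw_l(x)d_l,\qquad p_S=\int|u_S(k)|^2 .
$$
Since $\bar c_x^\dagger\bar c_x=p_S-\bar c_x\bar c_x^\dagger$, we have
$$
\Pi V\Pi=\Lambda-W,\qquad \langle W\rangle=\sum_x\|\bar c_x^\dagger\phi(x)\|^2\ge0 . \tag{3}
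$$
The operator $\Lambda$ acts on the spin-$\downarrow$ fermion alone, as multiplication in momentum space by the Hartree dispersion
$$
\lambda(k)=\sum_Sp_S|u_S(k)|^2 . \tag{4}
$$
The operator $W$ repels it from holes, i.e., from empty spin-$\uparrow$ orbitals. We denote the top of the spectrum of $\Lambda-W$ in sector $N$ by $\lambda_N$, and set $\lambda_\infty=\max_k\lambda(k)$.

The upper bands can be eliminated exactly by Feshbach's method [11]. Let $\bar\Pi=1-\Pi$, $U\le1/2$ and $-U\le E\le0$. On the range of $\bar\Pi$, the resolvent $G=(\bar\Pi\mathcal H\bar\Pi-E)^{-1}$ obeys $0\le G\le2$. Minimizing the expectation of $\mathcal H-E$ over all states with flat-band component $\phi$ gives $\langle F(E)\rangle$, where
$$
F(E)=-E-U(\Lambda-W)-U^2Y(E),\qquad Y=\Pi VGV\Pi . \tag{5}
$$
Thus the bottom $\sigma_N(E)$ of the spectrum of $F(E)$ vanishes at $E=E(N)$. Also $dF/dE=-1-U^2Y'$, where $Y'=\Pi VG^2V\Pi$ lies between $0$ and $4$. It follows that
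$$
\sigma_N(E)=[E(N)-E][1+O(U^2)],\qquad |E(N)+U\lambda_N|\le2U^2 . \tag{6}
$$

To resolve energies far below $U^2$ we need the structure of $Y$. Let $X=(X_{ij})$ be a matrix in the spin-$\downarrow$ orbital whose entries act on the whole spin-$\uparrow$ Fock space. We call $X$ *local* if it is translation invariant, conserves $N$, and obeys
$$
\|X_{ij}\|\le Ce^{-\mu|i-j|},\qquad \|[X_{ij},d_l]\|+\|[X_{ij},d^\dagger_l]\|\le Ce^{-\mu(|i-j|+|i-l|)} . \tag{7}
$$
Appendix A shows that $W$, $Y$ and $Y'$ are local for small $U$, and that every local operator splits as
$$
X=X^0+X^1,\qquad X^1=\sum_IX_I,\qquad X_I=R_IX_IR_I,\qquad \|X_I\|\le Ce^{-\mu|I|} . \tag{8}
$$
The *scalar part* $X^0$ acts on the spin-$\downarrow$ fermion alone and has an exponentially decaying kernel. It is the value of $X$ in a filled spin-$\uparrow$ band, and in particular $W^0=0$. The sum runs over cubes $I$ of side $|I|$. The projector $R_I$ selects the states in which $I$ contains the spin-$\downarrow$ fermion and at least one hole. Each $X_I$ acts only inside $I$ and conserves particle number, and translated cubes carry translated operators.

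We measure the presence of holes near the spin-$\downarrow$ fermion by
$$
r_m^2=\sum_l\|d_l^\dagger\phi_{l+m}\|^2,\qquad \omega=\sup_m\frac{r_m}{(1+|m|)^2}. \tag{9}
$$
Then
$$
\sum_{|I|=\ell}\|R_I\phi\|^2\le \ell^d\sum_{|m|<\ell}r_m^2\le C\ell^{2d+4}\omega^2,\qquad\text{so}\qquad|\langle X^1\rangle|\le C\omega^2 . \tag{10}
$$

Our basic trial state is a droplet. Fill a cube of side $\ell=\lfloor N^{1/d}\rfloor$ with spin-$\uparrow$ fermions, and put any remaining ones outside it. Give the spin-$\downarrow$ fermion the lowest Dirichlet sine wave of the cube, multiplied by $e^{ik_0\cdot j}$, where $k_0$ maximizes $\lambda$. This state has $\langle\lambda_\infty-\Lambda\rangle\le C\ell^{-2}$ and $r_m^2\le C|m|^3/\ell^3$. Hence
$$
\omega^2\le C\ell^{-3},\qquad 0\le\lambda_\infty-\lambda_N\le CN^{-2/d}. \tag{11}
$$

### C. Variational criterion for binding

The sequence $\lambda_N$ is nondecreasing. The dimer $\phi_j=d_j^\dagger|0\rangle$, cut off at large $|j|$, has onsite amplitude $p_S$ and gives
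$$
\lambda_1\ge\sum_Sp_S^2=\int\lambda(k). \tag{12}
$$
If $\lambda(k)$ is constant, it follows that $\lambda_N=\lambda_\infty$ for all $N\ge1$.

Suppose now that $\lambda(k)$ is not constant. Fix $N\ge1$, set $Z=\lambda_N-\Lambda+W$, and take a sequence of normalized states in sector $N$ with $\|Z\phi\|\to0$. We claim that $\liminf\langle W\rangle>0$.

If not, then $W\phi\to0$ along a subsequence, and hence $(\lambda_N-\Lambda)\phi\to0$. The level sets of a nonconstant analytic function have measure zero. Up to a vanishing error, the spin-$\downarrow$ momentum is therefore confined to an arbitrarily small fraction $\theta$ of the Brillouin zone. Such a wave packet has probability at most $\theta$ on any site, so $\langle V\rangle\le N\theta+o(1)$. This contradicts $\langle V\rangle\to\lambda_N>0$ and proves the claim. In particular $\lambda_N<\lambda_\infty$, so by Eq. (11) the sequence $\lambda_N$ increases strictly infinitely often.

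Next we add one fermion. From $[\bar c_x\bar c_x^\dagger,d_l^\dagger]=-w_l(x)\bar c_x^\dagger$ we get the sum rule
$$
\sum_ld_l\,[W,d_l^\dagger]=-W . \tag{13}
$$
It says that the cluster attracts an extra fermion on average. We convert this into binding by adapting the familiar argument for weak attraction in one and two dimensions [12].

Write $D(f)=\sum_{j,\mathbf e}\|f_{j+\mathbf e}-f_j\|^2$, where $\mathbf e$ runs over the $d$ unit vectors. Let $g$ be a finitely supported function with $0\le g\le1$ and $g_j=1$ for $|j|\le L$. Consider the trial states $\chi^l_j=g_{j-l}\,d_l^\dagger\phi_j$. The localization identity $g_ig_j=\frac12(g_i^2+g_j^2)-\frac12(g_i-g_j)^2$ [13] and Eq. (7) give
$$
\begin{aligned}
\sum_l\langle\chi^l,Z\chi^l\rangle&=\mathrm{Re}\sum_{l,j}g_{j-l}^2\big\langle d_l^\dagger\phi_j,\ \big(d_l^\dagger Z\phi+[W,d_l^\dagger]\phi\big)_j\big\rangle+O(D(g))\\
&\le\|Z\phi\|\sum_jg_j^2-\langle W\rangle+Ce^{-\mu L}+CD(g).
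\end{aligned}\tag{14}
$$
In the second line we replaced $g^2$ by $1$ in the commutator term and used Eq. (13).

For $d=1$, a linear decrease of $g$ between $L$ and $2L$ gives $D(g)=O(1/L)$. For $d=2$, a logarithmic decrease between $L$ and $L^2$ gives $D(g)=O(1/\ln L)$. Choosing $L$ large, and then $\phi$ far along the sequence, makes Eq. (14) negative. Some $\chi^l$ then shows that $\lambda_{N+1}>\lambda_N$. Together with Eq. (6) this proves our first result.

> **Result 1.** The binding energy is $E^{\rm be}(N)=U(\lambda_N-\lambda_{N-1})+O(U^2)$. If $\lambda(k)$ is constant, the coefficient of $U$ vanishes for all $N\ge2$. Otherwise it is strictly positive for every $N$ when $d\le2$, and for infinitely many $N$ in any dimension.

Uniform pairing means that all nonzero $p_S$ are equal. It makes $\lambda(k)$ constant, so the first alternative is consistent with Refs. [7,8].

### D. Large clusters in any dimension

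Result 1 allows the window of $U$ to shrink with $N$. To remove this restriction we assume that the flat band is *regular*, by which we mean that

1. $\lambda(k)$ attains its maximum at a single point $k_0$, with a nondegenerate Hessian;
2. for every $k$ there is a sublattice with $u_S(k_0)u_S(k)\ne0$.

Since $\lambda$ is even, every component of $k_0$ is $0$ or $\pi$. From now on we absorb the signs $e^{ik_0\cdot j}$ into $\phi_j$, so that the spin-$\downarrow$ momentum is measured from $k_0$.

Define $Q=\lambda_\infty-\Lambda+W$. The first condition gives $\langle Q\rangle\ge cD(\phi)+\langle W\rangle$. Appendix B uses the second to deduce
$$
r_m^2\le C(1+|m|)^2\langle Q\rangle . \tag{15}
$$
A cube of at least $2N$ cells centered on the spin-$\downarrow$ fermion is at least half empty. A normalized state therefore has $r_m^2\ge1/2$ for some $|m|\le CN^{1/d}$, and Eq. (15) yields $\lambda_\infty-\lambda_N\ge cN^{-2/d}$.

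Equation (15) also controls the interband terms. If $X$ is local, real and self-adjoint, its scalar part is multiplication by an even analytic function $X^0(k)=X^0(0)+O(k^2)$. Equations (10) and (15) then give
$$
\big|\langle X\rangle-X^0(0)\|\phi\|^2\big|\le C\langle Q\rangle . \tag{16}
$$
Applying this to $Y$ in $F_\infty=F(E_\infty)$, we obtain
$$
\langle F_\infty\rangle=F_\infty^0(0)\|\phi\|^2+U\langle Q\rangle[1+O(U)] .
$$
Now minimize over normalized $\phi$ and let $N\to\infty$. Equations (6) and (11) force the constant $F^0_\infty(0)$ to vanish. Using Eq. (6) at finite $N$ then gives our second result.

> **Result 2.** For a regular flat band in any dimension there is a $U_0>0$ such that, for $0<U\le U_0$ and all $N\ge1$,
> $$E(N)-E_\infty=U(\lambda_\infty-\lambda_N)[1+O(U)],\qquad cN^{-2/d}\le\lambda_\infty-\lambda_N\le CN^{-2/d}. \tag{17}$$
> In particular, at fixed $U$ every interval $(N,CN]$ contains the size of a stable cluster.

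### E. Binding energy and dispersion in one dimension

For $d=1$ we can resolve consecutive values of $N$. We first reduce the problem to an $N$-independent quadratic form, with errors much smaller than $UN^{-3}$.

Let $\varepsilon=E(N)-E_\infty=O(UN^{-2})$. Expanding Eq. (5) about $E_\infty$ and applying Eq. (16) to $Y'$ gives, for normalized $\phi$,
$$
\langle F(E(N))\rangle=\langle F_\infty\rangle[1+O(U\varepsilon)]-z\varepsilon+O(U^2\varepsilon^2). \tag{18}
$$
Here $z=1+U^2(Y')^0(0)$ is independent of $N$. The infimum of the left side is zero, so $z\varepsilon=\sigma_N(E_\infty)[1+O(N^{-2})]$.

The scalar part of $F_\infty/U$ is even, vanishes at $k=0$, and differs from that of $Q$ by $O(Uk^2)$. It can therefore be written as $(2-2\cos k)\eta(k)$, with $\eta\ge c$ and $\eta(0)=\frac12|\lambda''(k_0)|+O(U)$. The function $\eta$ is analytic and bounded in a strip, uniformly in $U$, so $\eta^{\pm1/2}$ have exponentially decaying kernels. In terms of $\psi=\eta^{1/2}\phi$ we have $\langle F_\infty\rangle=U\mathcal A(\psi)$, where
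$$
\mathcal A(\psi)=D(\psi)+\langle\psi,M\psi\rangle,\qquad M=\eta^{-1/2}(W-UY^1)\eta^{-1/2}. \tag{19}
$$
The operator $M$ is local and has no scalar part.

Let $a_N$ be the infimum of $\mathcal A(\psi)/\|\psi\|^2$ in sector $N$. Since $1/\eta(k)=1/\eta(0)+O(k^2)$ and $D(\psi)\le C\mathcal A(\psi)$, we have
$$
\|\phi\|^2=\|\psi\|^2/\eta(0)+O(\mathcal A(\psi)). \tag{20}
$$
Thus $\sigma_N(E_\infty)=U\eta(0)a_N[1+O(N^{-2})]$, and
$$
E(N)-E_\infty=J\,[a_N+O(N^{-4})],\qquad J=U\eta(0)/z . \tag{21}
$$

Appendix C proves the estimates
$$
a_N=\frac{\pi^2}{N^2}+O(N^{-3}),\qquad c\,\omega^2\le\mathcal A(\psi)-(a_N-CN^{-3})\|\psi\|^2, \tag{22}
$$
$$
a_{N-1}-a_N=\frac{2\pi^2}{N^3}+O(N^{-7/2}). \tag{23}
$$
Equation (23) comes from inserting or removing a filled cell near the middle of the cluster.

Equations (21) and (23) give $E^{\rm be}(N)\ge cUN^{-3}$ for all $N\ge N_0$, where $N_0$ does not depend on $U$. Result 1 covers the finitely many $N<N_0$ after one further reduction of $U_0$.

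Finally we bound the dispersion. Because $F(E(N))$ is translation invariant and its spectrum starts at zero, there is a normalized $\phi$ with $\langle F(E(N))\rangle\le UN^{-4}$ whose total momentum lies in an arbitrarily narrow window. By Eqs. (18)–(22) it has $\omega^2=O(N^{-3})$.

The unitary $\exp(iq\sum_ll\,d_l^\dagger d_l/N)$, with $|q|\le\pi$, shifts the total momentum by $q$ and commutes with scalar parts. Each $X_I$ conserves the particle number in $I$, so when conjugating it we may restrict the sum to $l\in I$ and measure $l$ from an end of $I$. The unitary therefore changes $X_I$ by at most $2\pi|I|^2\|X_I\|/N$. By Eq. (10) it changes $\langle F(E(N))\rangle$ by $O(U\omega^2/N)=O(UN^{-4})$.

Restoring the optimal upper-band component preserves the momentum and can only increase the norm. We thus obtain states of energy at most $E(N)+CUN^{-4}$ near every total momentum. The lowest energy is continuous in the total momentum, so we arrive at our central result.

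> **Result 3.** For a regular flat band in one dimension there is a $U_0>0$ such that, for $0<U\le U_0$ and **every** $N\ge1$,
> $$E^{\rm be}(N)\ge\frac{cU}{N^3},\qquad E^{\rm be}(N)=\frac{2\pi^2J}{N^3}\big[1+O(N^{-1/2})\big], \tag{24}$$
> where $J=\frac12|\lambda''(k_0)|U+O(U^2)$ is independent of $N$. At every total momentum, the lowest energy lies within $CUN^{-4}$ of $E(N)$.

## III. Sawtooth Lattice

### A. Flat-band point

The sawtooth lattice has a hopping amplitude $t$ between $A_j$ and $A_{j+1}$, and an amplitude $t'$ between each of these sites and $B_j$. We restore physical units and take $t'=\sqrt2\,t>0$. After an energy shift of $2t$,
$$
h=t\sum_j|b_j\rangle\langle b_j|,\qquad |b_j\rangle=|A_j\rangle+|A_{j+1}\rangle+\sqrt2\,|B_j\rangle . \tag{25}
$$
The bands are $0$ and $t(4+2\cos k)$, and the flat-band Bloch vector is
$$
(u_A,u_B)=\frac{(\sqrt2,\,-1-e^{ik})}{\sqrt{4+2\cos k}} .
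$$
This gives $p_A=1/\sqrt3$, $p_B=1-1/\sqrt3$ and
$$
\lambda(k)=1-\frac1{\sqrt3}+\frac{2/\sqrt3-1}{2+\cos k}. \tag{26}
$$
The only maximum is at $k_0=\pi$, where $\lambda=1/\sqrt3$ and $|\lambda''|=2/\sqrt3-1$. Since $u_A$ never vanishes, the band is regular.

By Result 3, clusters of every size are stable for $0<U\le U_0$. Their energies tend to $E_\infty=-U/\sqrt3+O(U^2/t)$, and
$$
E^{\rm be}(N)=\pi^2\Big(\frac2{\sqrt3}-1\Big)\frac{U}{N^3}\Big[1+O(U/t)+O(N^{-1/2})\Big]. \tag{27}
$$
The ratio of bandwidth to binding energy is $O(1/N)$. Large clusters are therefore bound throughout the Brillouin zone, with a dispersion that is quasi-flat even on the scale of their binding energy.

As a check, the exact two-body solution of Ref. [4] has $\lambda_1\approx0.515$. This lies between our bounds $\sum_Sp_S^2\approx0.512$ and $\lambda_\infty\approx0.577$. It also shows that the binding energies of all multimers add up to about $0.062\,U$ at first order, so the leading term of Eq. (27) should not be used for the smallest $N$.

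### B. Detuned hopping and higher dimensions

Moving $t'$ away from $\sqrt2\,t$ changes $h$ by an operator of norm $\delta=2|t'-\sqrt2t|$. The $(N+1)$-body energy and its dissociation threshold each move by at most $(N+1)\delta$. By Eq. (24), all clusters with $N\le c(U/\delta)^{1/4}$ remain stable.

Equation (25) extends to Tasaki's lattices [14], which have one $B$ site and one vector $|b\rangle$ on every bond of $\mathbb Z^d$. There
$$
|u_A|^2=\Big[1+\sum_{\alpha=1}^d(1+\cos k_\alpha)\Big]^{-1},\qquad \lambda=p_B+(p_A-p_B)|u_A|^2 .
$$
Jensen's inequality and $p_A+d\,p_B=1$ give $p_A>1/(d+1)>p_B$. The band is therefore regular, with $k_0=(\pi,\dots,\pi)$. Result 2 then provides infinitely many stable clusters at fixed weak coupling in every dimension.

## IV. Conclusion

We proved that, at weak attraction, one spin-$\downarrow$ fermion in the flat band of the sawtooth lattice binds any number of spin-$\uparrow$ fermions. The binding energy decays as $N^{-3}$, and the bandwidth decays at least as fast as $N^{-4}$. For general isolated flat bands, the Hartree dispersion decides whether multimers bind at first order in $U$.

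We have not evaluated $U_0$, and stability for all $N$ at strong coupling remains open. The kagome and Lieb lattices also need a separate treatment, because their flat bands touch a dispersive band. For $d\ge2$ it would be interesting to know whether every large cluster is stable at fixed $U$.

## Appendix A: Locality of the effective interaction

The operator $W$ is local because the Wannier functions decay exponentially. For $Y$ and $Y'$ we write operators as matrices in the site $x$ of the spin-$\downarrow$ fermion. Let $P$ be the one-body flat-band projector, $\mathcal H_\uparrow$ the spin-$\uparrow$ kinetic energy, and $\Pi_\uparrow$ the projector onto its kernel. Then $G_0=\bar\Pi(\mathcal H_0-E)^{-1}$ equals
$$
G_0=\int_0^\infty ds\,e^{sE}\Big[(e^{-s\mathcal H_\uparrow}-\Pi_\uparrow)\otimes P+e^{-s\mathcal H_\uparrow}\otimes e^{-sh}(1-P)\Big].
$$
The gap gives $\|e^{-s\mathcal H_\uparrow}-\Pi_\uparrow\|\le e^{-s}$, and $P_{xy}$ decays exponentially. A contour integral around the upper bands, combined with analyticity in $k$, bounds the kernel of $e^{-sh}(1-P)$ by $Ce^{-s/2-\mu|x-y|}$. Hence $\|(G_0)_{xy}\|\le Ce^{-\mu|x-y|}$ on the whole Fock space.

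The matrix $V$ is diagonal, with entries $n_{x\uparrow}$. For small $U$, the series $G=\sum_{n\ge0}G_0(UVG_0)^n$ therefore converges geometrically in the submultiplicative norm $\sup_x\sum_ye^{\mu|x-y|}\|X_{xy}\|$, with a smaller $\mu$.

Both $d_l$ and $d_l^\dagger$ commute with $G_0$ and $\Pi$, and their commutators with $n_{x\uparrow}$ have norm $|w_l(x)|$. By the product rule, the commutator of either one with the $n$th term of $(VGV)_{xy}$ is bounded by
$$
C(n+2)(CU)^n\sum_{x'}e^{-\mu|x-x'|}\,|w_l(x')|\,e^{-\mu|x'-y|}.
$$
Summing over $n$ and passing to the Wannier basis proves Eq. (7) for $Y$. The same argument with two series proves it for $Y'$.

The splitting (8) follows a strategy used in stability proofs for frustration-free Hamiltonians [15]. With $n_l=d_l^\dagger d_l$, define
$$
\mathbb E_lX=n_lXn_l+d_lXd_l^\dagger ,
$$
which evaluates $X$ with orbital $l$ filled. These maps are commuting contractions, and they preserve reality, adjoints and number conservation. The operator $\mathbb E_lX$ commutes with $d_l$ and $d_l^\dagger$, and
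$$
X-\mathbb E_lX=[X,n_l]n_l+[X,d_l]d_l^\dagger .
$$
By Eq. (7), the products $X_{ij}^{[r]}=\prod_{|l-i|>r}\mathbb E_l\,X_{ij}$ therefore converge in norm, and they tend to $X_{ij}$ as $r\to\infty$. The operator $X^{[-1]}_{ij}$ commutes with all $d_l$ and $d_l^\dagger$, so it is a number. We take it as $X^0_{ij}$.

For $r\ge0$, the difference $X_{ij}^{[r]}-X_{ij}^{[r-1]}$ involves only the orbitals with $|l-i|\le r$, and its norm is at most $Ce^{-\mu(|i-j|+r)}$. Its expectation vanishes when these orbitals are all filled, since both terms then give $X^0_{ij}$. The filled configuration is the only one with its particle number, so the difference and its adjoint annihilate it. Assigning this term to the cube with center $i$ and radius $\max(r,|i-j|)$ gives Eq. (8).

## Appendix B: Hole correlations

Define
$$
\gamma_n^2=\sum_{l,\mathbf e}\|d_l^\dagger(\phi_{l+n+\mathbf e}-\phi_{l+n})\|^2\le D(\phi).
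$$
By telescoping, the sequence $\big(d^\dagger_{l+a}(\phi_{l+b}-\phi_l)\big)_l$ has $\ell^2$ norm at most the sum of $\gamma_n$ along a lattice path from $-a$ to $b-a$.

Let $\mathcal S$ be the set of sublattices with $u_S(k_0)\ne0$. By regularity, the functions $u_S^*/\sum_{S'\in\mathcal S}|u_{S'}|^2$ are analytic. Their Fourier coefficients provide exponentially decaying $\alpha_S(n)$ such that
$$
d_l^\dagger\phi_l=\sum_{S\in\mathcal S}\sum_n\alpha_S(n)\,\bar c^\dagger_{(l+n,S)}\,\phi_l .
$$
Up to a sign, $\phi(l+n,S)/u_S(k_0)$ is a combination of the $\phi_j$ whose coefficients sum to one and decay exponentially away from $l+n$. Replace $\phi_l$ by this combination in each term on the right.

By Eq. (3), the resulting sequence has norm at most $C\langle W\rangle^{1/2}$. The error is a sum of the sequences considered above, with coefficients $O(e^{-\mu(|a|+|b|)})$. This bounds $r_0$. Telescoping once more along a shortest path from $0$ to $m$ gives
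$$
r_m\le C\langle W\rangle^{1/2}+C\sum_ne^{-\mu|n|}\gamma_n+\sum_{n\in\text{path}}\gamma_n .
$$
Equation (15) follows from $\gamma_n^2\le D(\phi)\le C\langle Q\rangle$.

For $d=1$ the Cauchy–Schwarz inequality gives the sharper bound
$$
\omega^2\le C(\langle W\rangle+\gamma^2),\qquad \gamma^2=\frac12\sum_n\frac{\gamma_n^2}{(1+|n|)^3}. \tag{B1}
$$
Convolution in $j$ with an exponentially decaying kernel increases $\omega$ and $\gamma$ by at most a constant factor. They may therefore be evaluated on either $\phi$ or $\psi=\eta^{1/2}\phi$. Below we use $\psi$.

## Appendix C: Insertion and removal of a unit cell

We use the basis $d^\dagger_{s_1}\cdots d^\dagger_{s_N}|0\rangle$ with $s_1<\dots<s_N$. The amplitudes are $\psi(\mathbf s,j)$, and $\nabla$ is the forward difference in $j$. The lowest Dirichlet eigenvalue and eigenvector of $D$ on $N$ sites are
$$
e_N=4\sin^2\frac{\pi}{2N+2},\qquad \xi_m=\sqrt{\frac2{N+1}}\,\sin\frac{\pi m}{N+1}.
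$$

**1. Energy bounds.** Equations (10), (19) and (B1) imply, for small $U$,
$$
\mathcal A\ge D+\langle W\rangle-CU\omega^2\ge(D-\gamma^2)+2c(\gamma^2+\omega^2). \tag{C1}
$$
In the present basis,
$$
\gamma^2=\sum_{\mathbf s,j}\tau|\nabla\psi|^2,\qquad \tau(\mathbf s,j)=\frac12\sum_{l\notin\mathbf s}(1+|j-l|)^{-3}<1 .
$$

Fix $\mathbf s$, and consider a run of occupied orbitals between two consecutive holes $j_0$ and $j_1$. The weight $\tau$ decays at least as the inverse square of the distance to the nearer end. Its sum over the bonds of the run is thus at most $C$.

Let $\psi'$ vanish on all holes. On each run, let its gradient be $(1-\tau)\nabla\psi$ minus the mean of this quantity over the run. Subtracting the mean reduces the sum of squares, so $D(\psi')\le D(\psi)-\gamma^2$. No run contains more than $N$ orbitals, so $e_N\|\psi'\|^2\le D(\psi')$. On each run we also have
$$
|\psi-\psi'|\le2\Big(|\psi(\mathbf s,j_0)|+|\psi(\mathbf s,j_1)|+\sum_{\rm run}\tau|\nabla\psi|\Big).
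$$
Squaring and summing gives $\|\psi-\psi'\|^2\le CN(r_0^2+\gamma^2)$. The triangle and Cauchy–Schwarz inequalities then yield
$$
\|\psi\|^2\le(e_N^{-1}+CN)\big[D-\gamma^2+c(\gamma^2+\omega^2)\big].
$$
With Eq. (C1) this gives $\mathcal A\ge(e_N-CN^{-3})\|\psi\|^2+c\,\omega^2$. Taking $\psi$ to be the droplet of Eq. (11) gives $a_N\le e_N+CN^{-3}$. These two bounds prove Eq. (22).

**2. Profile of the cluster.** Let $N$ be large, and take a normalized $\psi$ with $\mathcal A(\psi)\le a_N+N^{-4}$. Then $\omega^2=O(N^{-3})$ and $D(\psi)\le e_N+CN^{-3}$.

For $1\le m\le N$, let $\Psi_m$ be the vector with components $\Psi_m(\mathbf s)=\psi(\mathbf s,s_m)$, and set $\Psi_0=\Psi_{N+1}=0$. Each term of $D(\Psi)$ either occurs in $D(\psi)$ or involves only amplitudes adjacent to a hole. Therefore
$$
D(\Psi)\le e_N+CN^{-3},\qquad \|\Psi\|^2=1-r_0^2=1-O(N^{-3}).
$$

Write $\Psi_m=\xi_mv+\Psi_m^\perp$ with $\sum_m\xi_m\Psi_m^\perp=0$. The second Dirichlet eigenvalue is at least $2e_N$, so $D(\Psi^\perp)=O(N^{-3})$. It follows that
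$$
\|\Psi^\perp\|^2=O(N^{-1}),\qquad\|v\|^2=1-O(N^{-1}),\qquad\|\Psi_m^\perp\|^2\le ND(\Psi^\perp)=O(N^{-2}). \tag{C2}
$$
For $m=N/2+O(\sqrt N)$ we have $\xi_m^2=2/N+O(N^{-2})$ and $|\xi_{m+1}-\xi_m|^2=O(N^{-4})$. In this range,
$$
\|\Psi_m\|^2=2/N+O(N^{-3/2}). \tag{C3}
$$

With the decay rate $\mu$ of the terms $M_I$ in Eq. (8), define
$$
\delta_m=\sum_Ie^{-\mu|I|}\,\|R_I\mathbf 1_{s_m\in I}\,\psi\|^2,
$$
where the sum runs over all intervals. An interval contains at most $|I|$ fermions, so Eq. (10) gives $\sum_m\delta_m\le C\omega^2=O(N^{-3})$. Averaging over $|m-N/2|\le\sqrt N$, we find an $m$ in this range with
$$
\delta_m+\delta_{m+1}+\|\Psi_{m+1}-\Psi_m\|^2+\|\Psi_{m+2}-\Psi_{m+1}\|^2=O(N^{-7/2}). \tag{C4}
$$
We fix this $m$.

**3. Insertion.** In every configuration, replace the orbital $s_m$ by two adjacent filled orbitals, and shift everything on its right by one cell. When the spin-$\downarrow$ fermion is on either copy, assign the old amplitude $\psi(\mathbf s,s_m)$. The map on spin-$\uparrow$ configurations is injective, and we set the amplitude to zero outside its image. This defines a state $\psi^+$ in sector $N+1$ with
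$$
D(\psi^+)=D(\psi),\qquad \|\psi^+\|^2=1+\|\Psi_m\|^2 .
$$

Next we compare the expectations of $M=\sum_IM_I$. Each $M_I$ conserves the number of fermions inside $I$ and to its left, so it commutes with $\mathbf 1_{s_n\in I}$ for every $n$. In the ordered basis its matrix elements depend only on the pattern inside $I$.

By translation invariance, the contributions in which $I$ avoids both copies in $\psi^+$ are exactly those in which $I$ avoids $s_m$ in $\psi$. The remaining contributions to $\langle\psi,M\psi\rangle$ are $O(\delta_m)$.

In the remaining contributions for $\psi^+$, the interval $I$ contains a copy, a hole and the spin-$\downarrow$ fermion. In the parent configuration, $I\cup(I-1)$ then contains $s_m$, a hole and the spin-$\downarrow$ fermion. Each parent amplitude is used at most twice, so these contributions are also $O(\delta_m)$. Hence
$$
a_{N+1}\le\frac{a_N+O(N^{-7/2})}{1+\|\Psi_m\|^2}=a_N-\frac{2\pi^2}{N^3}+O(N^{-7/2}). \tag{C5}
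$$

**4. Removal.** Let $\Theta$ project onto the configurations with $s_{m+1}=s_m+1$, and let $\bar\Theta=1-\Theta$. We have $\|\bar\Theta\Psi_m\|\le r_{-1}=O(N^{-3/2})$. Equation (C2) then gives $\|\bar\Theta v\|=O(N^{-1/2})$, and so
$$
\|\bar\Theta\psi\|\le\|\bar\Theta v\|+\|\Psi^\perp\|+r_0=O(N^{-1/2}).
$$

The form $\mathcal A-a_N\|\cdot\|^2$ is nonnegative in sector $N$. Its cross terms between $\Theta\psi$ and $\bar\Theta\psi$ come only from intervals containing $s_m$ or $s_{m+1}$, and they are $O(\delta_m+\delta_{m+1})$. Thus
$$
\mathcal A(\Theta\psi)\le a_N\|\Theta\psi\|^2+O(N^{-7/2}).
$$

Now delete the orbital $s_{m+1}$ from every configuration of $\Theta\psi$ and close the gap, discarding the amplitude with the spin-$\downarrow$ fermion on that orbital. The resulting state $\psi^-$ in sector $N-1$ has
$$
\|\psi^-\|^2=\|\Theta\psi\|^2-\|\Theta\Psi_{m+1}\|^2=1-O(N^{-1}).
$$
The correspondence of step 3 shows that the expectation of $M$ changes by $O(\delta_m+\delta_{m+1})$.

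In $D$, two bond differences $a$ and $b$ merge into $a+b$, which costs at most $|a|^2+|b|^2$. Summed over configurations, this cost is bounded by a constant times the left side of Eq. (C4). The term $\delta_{m+1}$ covers the configurations in which $s_{m+1}+1$ is a hole. Therefore
$$
a_{N-1}-a_N\le\frac{a_N\|\Psi_{m+1}\|^2+O(N^{-7/2})}{\|\psi^-\|^2}=\frac{2\pi^2}{N^3}+O(N^{-7/2}).
$$
Together with Eq. (C5) for $N-1$, this proves Eq. (23).

## References

[1] D. C. Mattis, Rev. Mod. Phys. **58**, 361 (1986).

[2] A. Tononi, J. Givois, and D. S. Petrov, *Binding of heavy fermions by a single light atom in one dimension*, arXiv:2205.01018.

[3] J. Givois, A. Tononi, and D. S. Petrov, *Heavy-light N+1 clusters of two-dimensional fermions*, arXiv:2310.11330.

[4] G. Orso and M. Singh, Phys. Rev. B **106**, 014504 (2022).

[5] M. Iskin, Phys. Rev. A **105**, 063310 (2022).

[6] M. Iskin and A. Keleş, *Stability of (N+1)-body fermion clusters in multiband Hubbard model*, arXiv:2204.10003.

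[7] M. Tovmasyan, S. Peotta, P. Törmä, and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).

[8] J. Herzog-Arbeitman, A. Chew, K.-E. Huhtinen, P. Törmä, and B. A. Bernevig, *Many-body superconductivity in topological flat bands*, arXiv:2209.00007.

[9] S. Prembabu, R. Sahay, S. Divic, and A. Vishwanath, *Spin polarons in flat band ferromagnets*, arXiv:2510.26798.

[10] G. Nenciu, Commun. Math. Phys. **91**, 81 (1983); C. Brouder, G. Panati, M. Calandra, C. Mourougane, and N. Marzari, Phys. Rev. Lett. **98**, 046402 (2007).

[11] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[12] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[13] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[14] H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992).

[15] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
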